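\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\f}{\mathcal F}
\newcommand{\g}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\site}{\mathcal E}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname*{colim}}

\begin{document}

\title{Weil-\'etale cohomology and polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Geisser's comparison theorem for the morphism
$\gamma$ from the Weil-\'etale topos to the \'etale topos over a finite
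field. The resolution $0\to\Z\to\Q[x]\to\Q[x]/\Z\to0$, on which Frobenius
acts by translation, yields the projection formula and the value of
$R\gamma_*\Z$ in one step.
\end{abstract}

\maketitle

\section{Introduction}

Lichtenbaum \cite{licht} introduced the Weil-\'etale topology in search of
finitely generated groups governing the special values of zeta functions
over finite fields. In \cite{geisser}, Geisser determined how its cohomology
differs from \'etale cohomology, and used the answer to link finite
generation to the conjectures of Tate and Beilinson. The aim of this note is
to simplify the proof of his comparison theorem.

Let $\hat G$ be the absolute Galois group of $\F_q$, and $G\cong\Z$ the
subgroup generated by the Frobenius $\varphi$. \'Etale sheaves over $\F_q$
are sheaves over $\bar\F_q$ with a continuous $\hat G$-action, and
Weil-\'etale sheaves are sheaves over $\bar\F_q$ with a $G$-action.
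Restricting the action is the inverse image $\gamma^*$ of a morphism of topoi
$\gamma$. Following Kahn \cite[Def.~4.1]{kahn}, let $M=\Q/\Z\oplus\Q$ with
the $\hat G$-action $g(a,b)=(a+gb,b)$, and let
\[
\Z^c=[\,\Q\to M\,],\qquad a\mapsto(a,0),
\]
be placed in degrees $0$ and $1$. We view $\Z^c$ as a complex of \'etale
sheaves.

\begin{theorem}[Geisser]\label{main}
Let $\g^\cdot$ be a complex of \'etale sheaves, bounded or not. In the derived
category of \'etale sheaves there are natural isomorphisms
\[
R\gamma_*\Z\otimes^L\g^\cdot\;\cong\;\Z^c\otimes^L\g^\cdot\;\cong\;
R\gamma_*(\gamma^*\g^\cdot).
\]
\end{theorem}

The isomorphism between the outer terms is the projection formula
\cite[Thm.~1.1 and 5.1]{geisser}, and the case $\g^\cdot=\Z$ is
\cite[Thm.~5.3]{geisser}. Geisser first describes $R\gamma_*$ by a direct
system of induced modules, keeping track of the transition maps and of two
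group actions. He proves the projection formula by comparing two such systems.
A separate calculation gives the cohomology of $R\gamma_*\Z$, and a third one
produces an explicit quasi-isomorphism to $\Z^c$.

We replace these calculations by the resolution
\[
0\to\Z\to\Q[x]\to\Q[x]/\Z\to0,\qquad (\varphi f)(x)=f(x+1).
\]
Each operator $\varphi^m-1$ is surjective on the last two terms. This makes
them acyclic for $\gamma_*$, even after tensoring with a torsion free \'etale
sheaf, and $\gamma_*$ simply picks out their periodic elements. A polynomial
is periodic if and only if it is constant, and it is periodic modulo $\Z$ if
and only if its degree is at most one. Thus what remains is
$[\,\Q\to(\Q+\Q x)/\Z\,]$, which is Kahn's complex itself.

The proof occupies Sections 2--4 and uses no result of \cite{geisser}.
In Section 5 we read off Geisser's distinguished triangle, its boundary map,
and the cup product with the generator of $H^1(G,\Z)$. We do not revisit the
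applications to algebraic cycles and zeta values in the second half of
\cite{geisser}.

The statements are due to Geisser, and the complex $\Z^c$ to Kahn.
Lemma~\ref{exact} is standard. Lemma~\ref{acyclic} rests on the usual
calculation of the cohomology of $G$ by $\varphi-1$, which also underlies
\cite[Thm.~3.3]{geisser} and \cite[\S5]{gs}. Adjoining a variable on which an
operator acts by translation is a familiar device, for instance from unipotent
nearby cycles \cite{beilinson}. Kahn \cite[\S11.2, App.~A]{kahnff} quotes the
projection formula from Geisser and gives a second proof of
$R\gamma_*\Z\cong\Z^c$. We have not seen that appendix in full, and claim no
priority for that special case. Our contribution is to obtain the whole theorem
from the one resolution above.

\section{The functors $\pi_*$ and $R\gamma_*$}

We work in the setting of \cite[\S2]{geisser}. Thus $\site$ is a full
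subcategory of the separated $\F_q$-schemes of finite type which is stable
under passing to \'etale schemes, or the small \'etale site of one such scheme.
For $V\in\site$ put $V_m=V\times_{\F_q}\F_{q^m}$ and
$\bar V=V\times_{\F_q}\bar\F_q$, and let $\bar\site$ consist of the open and
closed subschemes of the $\bar V$. Both carry the \'etale topology, and all
sheaves are abelian. We write $\T_{\hat G}$ for the category of sheaves on
$\site$, and $\T_G$ for the category of $G$-equivariant sheaves on
$\bar\site$. Colimits over $m$ are taken with respect to divisibility.

Define $\pi_*\f(V)=\f(\bar V)$. The sheaf $\gamma^*\g$ is the inverse image
$\pi^*\g$ with its natural $G$-action. For $\f\in\T_G$, Frobenius is an
automorphism of the sheaf $\pi_*\f$, and taking $G$-invariants in
$\Hom(\pi^*\g,\f)=\Hom(\g,\pi_*\f)$ shows that
\begin{equation}\label{gamma}
\gamma_*\f=\ker(\varphi-1:\pi_*\f\to\pi_*\f).
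\end{equation}
The usual description of $\pi^*$ \cite[XIII, 1.1.3]{sga7} reads
\begin{equation}\label{limit}
\pi_*\gamma^*\g=\colim_m\g_m,\qquad\text{where }\g_m(V)=\g(V_m).
\end{equation}
Since $\g(V_m)^G=\g(V)$ by the sheaf axiom, $\gamma_*\gamma^*\g=\g$.
A $G$-module $D$ gives a constant sheaf in $\T_G$, and $G$ acts diagonally on
tensor products.

\begin{lemma}\label{exact}
The functor $\pi_*$ is exact, and $D\otimes\pi_*\f\cong\pi_*(D\otimes\f)$ for
every abelian group $D$, naturally in $D$ and $\f$.
\end{lemma}

\begin{proof}
Left exactness is clear. Let $\f\to\f'$ be surjective and $s\in\f'(\bar V)$.
Then $s$ lifts over a covering $U\to\bar V$ of finite type, which comes from a
covering $U'\to V_m$ for some $m$. Let $W$ be the fiber product over $V_m$ of
the $m$ Galois conjugates of $U'$. Then $W\to V$ is a covering, and $\bar W$ is
a disjoint union of $m$ copies of $W\times_{V_m}\bar V$. Hence
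$\bar W\to\bar V$ factors through $U$, and $s$ lifts to $\pi_*\f(W)$.

The natural map $D\otimes\pi_*\f\to\pi_*(D\otimes\f)$ is an isomorphism for
free $D$, because sections over the noetherian scheme $\bar V$ commute with
direct sums. Both sides are right exact in $D$, so it is always an
isomorphism.
\end{proof}

Call $\f\in\T_G$ \emph{adapted} if $\varphi-1:\pi_*\f\to\pi_*\f$ is a
surjection of sheaves.

\begin{lemma}\label{acyclic}
For any complex $\f^\cdot$ of adapted sheaves,
$\gamma_*\f^\cdot\to R\gamma_*\f^\cdot$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Injective sheaves $\I$ are adapted. Indeed, the functor $\f\mapsto\f(\bar V)$
from $\T_G$ to $G$-modules has the exact left adjoint
$D\mapsto D\otimes\Z[\bar V]$, where $\Z[\bar V]$ is the free abelian sheaf on
$\bar V$. So $\I(\bar V)$ is an injective $\Z[G]$-module, hence divisible by
the non-zero-divisor $\varphi-1$.

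Choose a quasi-isomorphism $\f^\cdot\to\I^\cdot$ to a K-injective complex with
injective terms; one exists in any Grothendieck abelian category
\cite[Tag 079P]{stacks}. By \eqref{gamma}, the rows of the diagram
\[
\begin{CD}
0@>>>\gamma_*\f^\cdot@>>>\pi_*\f^\cdot@>\varphi-1>>\pi_*\f^\cdot@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>\gamma_*\I^\cdot@>>>\pi_*\I^\cdot@>\varphi-1>>\pi_*\I^\cdot@>>>0
\end{CD}
\]
are exact. The two right vertical maps are quasi-isomorphisms because $\pi_*$
is exact, hence so is the left one.
\end{proof}

\noindent{\bf Remark.}
As in \cite{geisser}, one may use a finer topology, such as the fppf or the
$h$-topology. All we need is that coverings over $\bar\F_q$ have finite
refinements defined over a finite field.

\section{Divisible modules}

Call a $G$-module $D$ \emph{$G$-divisible} if $\varphi^m-1$ is surjective on
$D$ for every $m\geq1$. For any $G$-module $D$, the periodic elements
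\[
D_\per=\bigcup_m D^{mG},\qquad D^{mG}=\ker(\varphi^m-1),
\]
form a continuous $\hat G$-module, that is, an \'etale sheaf on $\Spec\F_q$.
We denote its pull-back to $\site$ by $D_\et$, so that
$\gamma^*D_\et=D_\per$.

\begin{prop}\label{key}
Let $D$ be $G$-divisible and $\g\in\T_{\hat G}$ torsion free. Then
$D\otimes\gamma^*\g$ is adapted, and the inclusion $D_\per\subseteq D$ induces
an isomorphism
\[
D_\et\otimes\g\xrightarrow{\ \sim\ }\gamma_*(D\otimes\gamma^*\g).
\]
\end{prop}

\begin{proof}
The sheaf $\g_m$ of \eqref{limit} is torsion free, and $\varphi^m$ acts
trivially on it. Tensoring it with the exact sequence of abelian groups
$0\to D^{mG}\to D\to D\to0$ therefore gives an exact sequence
\[
0\to D^{mG}\otimes\g_m\to D\otimes\g_m
\xrightarrow{\varphi^m-1}D\otimes\g_m\to0 .
\]
Since $\varphi-1$ divides $\varphi^m-1$, it is also surjective on
$D\otimes\g_m$, and its kernel lies in $D^{mG}\otimes\g_m$. Pass to the colimit
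over $m$. By \eqref{limit} and Lemma~\ref{exact}, $\varphi-1$ is surjective on
$\pi_*(D\otimes\gamma^*\g)$, and its kernel lies in the subsheaf
$\pi_*(D_\per\otimes\gamma^*\g)$. By \eqref{gamma}, this kernel is
\[
\gamma_*(D\otimes\gamma^*\g)=\gamma_*(D_\per\otimes\gamma^*\g)
=\gamma_*\gamma^*(D_\et\otimes\g)=D_\et\otimes\g.\qedhere
\]
\end{proof}

Let $\varphi$ act on $\Q[x]$ by $f(x)\mapsto f(x+1)$, and let
\[
P^\cdot=[\,\Q[x]\to\Q[x]/\Z\,]
\]
be the resulting resolution of $\Z$, in degrees $0$ and $1$.

\begin{lemma}\label{poly}
Both terms of $P^\cdot$ are $G$-divisible, and $P^\cdot_\et=\Z^c$.
\end{lemma}

\begin{proof}
The operator $\varphi^m-1$ kills the constants and lowers every positive degree
by exactly one. Hence it is surjective on $\Q[x]$, and so on $\Q[x]/\Z$, and
$\Q[x]_\per=\Q$. For the same reason, $(\varphi^m-1)f\in\Z$ forces
$\deg f\leq1$. Conversely, $(\varphi^m-1)(a+bx)=mb$ is an integer for suitable
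$m$. Thus $(\Q[x]/\Z)_\per=(\Q+\Q x)/\Z$. Since
$\varphi(a+bx)=(a+b)+bx$, the map $a+bx\mapsto(a,b)$ identifies this module
with $M$.
\end{proof}

\section{The complex $R\gamma_*\gamma^*\g^\cdot$}

\begin{proof}[Proof of Theorem~\ref{main}]
Every complex of sheaves has a K-flat resolution with flat terms
\cite[Tag 06YS]{stacks}. So we may assume that $\g^\cdot$ is K-flat with
torsion free terms. Then
\[
0\to\gamma^*\g^\cdot\to P^0\otimes\gamma^*\g^\cdot\to
P^1\otimes\gamma^*\g^\cdot\to0
\]
is exact, so $\gamma^*\g^\cdot$ is quasi-isomorphic to the total complex
$P^\cdot\otimes\gamma^*\g^\cdot$. The terms of the latter are adapted by
Lemma~\ref{poly} and Proposition~\ref{key}. Applying Lemma~\ref{acyclic},
Proposition~\ref{key} and Lemma~\ref{poly} in turn, we find
\begin{equation}\label{result}
R\gamma_*\gamma^*\g^\cdot\cong\gamma_*(P^\cdot\otimes\gamma^*\g^\cdot)
\cong P^\cdot_\et\otimes\g^\cdot=\Z^c\otimes^L\g^\cdot .
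\end{equation}
Taking $\g^\cdot=\Z$ gives $R\gamma_*\Z\cong\Z^c$, and with it the other
isomorphism.
\end{proof}

\noindent{\bf Remark.}
The isomorphism $R\gamma_*\Z\otimes^L\g^\cdot\to R\gamma_*\gamma^*\g^\cdot$
obtained in this way is the canonical projection morphism. Indeed, its adjoint
is the inclusion $P^\cdot_\per\subseteq P^\cdot$ tensored with
$\gamma^*\g^\cdot$, and this inclusion represents the counit
$\gamma^*R\gamma_*\Z\to\Z$.

\section{The maps $\delta$ and $-\cup e$}

We recover \cite[Cor.~5.2]{geisser} and the formula for the boundary map in
\cite[Thm.~5.3]{geisser}. Let $e\in H^1(G,\Z)=\Hom(G,\Z)$ be the class with
$e(\varphi)=1$. Let $\epsilon$ be the class of the extension of
$\hat G$-modules
\[
0\to\Q/\Z\to(\Q+\Q x)/(\Z+\Z x)\to\Q/\Z\to0,
\]
and let $\beta$ be the Bockstein map. As usual, the signs below depend on a
convention for connecting morphisms.

\begin{cor}\label{triangle}
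Let $\g^\cdot$ be a complex of \'etale sheaves.

a) There is a distinguished triangle
\[
\g^\cdot\to R\gamma_*\gamma^*\g^\cdot\to\g^\cdot\otimes\Q[-1]
\xrightarrow{\ \delta\ }\g^\cdot[1],
\]
in which $\delta$ is obtained by tensoring $\g^\cdot$ with
$\Q[-1]\to\Q/\Z[-1]\xrightarrow{\epsilon}\Q/\Z\xrightarrow{\beta}\Z[1]$.

b) If the cohomology sheaves of $\g^\cdot$ are torsion, then
$\g^\cdot\cong R\gamma_*\gamma^*\g^\cdot$.

c) If they are $\Q$-vector spaces, then
$R\gamma_*\gamma^*\g^\cdot\cong\g^\cdot\oplus\g^\cdot[-1]$, and $-\cup e$ has
the matrix $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.
\end{cor}

\begin{proof}
a) The exact sequence $0\to\Z\to\Q\to M\to\Q\to0$ gives a triangle
$\Z\to\Z^c\to\Q[-1]\to\Z[1]$. Its last map is $\beta$ composed with the class
of $0\to\Q/\Z\to M\to\Q\to0$, and this extension is the pull-back of
$\epsilon$ along $\Q\to\Q/\Z$. Now tensor with $\g^\cdot$ and use
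\eqref{result}.

b) In this case $\g^\cdot\otimes\Q$ is acyclic.

c) We can replace $\g^\cdot$ by $\g^\cdot\otimes\Q$. The splitting then follows
from $\Z^c\otimes\Q=[\,\Q\xrightarrow{0}\Q x\,]$. Integration
$\int:\Q[x]\to\Q[x]/\Q$ commutes with translation, so it defines a map of
complexes of $G$-modules $P^\cdot\otimes\Q\to P^\cdot\otimes\Q[1]$. This map
represents $e$ in $H^1(G,\Q)$, because $\int1=x$ and $\varphi x-x=1$. Hence
$-\cup e$ is $\gamma_*(\int\otimes\id)$. Under \eqref{result}, it maps the
summand $\Q\otimes\g^\cdot$ identically to $\Q x\otimes\g^\cdot$, and it
vanishes on the other summand.
\end{proof}

For $X\in\site$, applying $R\Gamma(X,-)$ to the triangle gives the long exact
sequence
\[
\cdots\to H^i_\et(X,\g^\cdot)\to H^i_W(X,\g^\cdot)\to
H^{i-1}_\et(X,\g^\cdot\otimes\Q)\xrightarrow{\ \delta\ }
H^{i+1}_\et(X,\g^\cdot)\to\cdots .
\]
For the motivic complex $\g^\cdot=\Z(n)$ this is the sequence of
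\cite[Thm.~7.1]{geisser}, from which the applications in that paper start.

\end{document}
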